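\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\FU}{Fr\'echet--Urysohn}
\newcommand{\gs}{$\gamma$~space}
\newcommand{\Cp}{\operatorname{C}_\mathrm{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poset}{\mathbb{P}}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\MA}{\mathrm{MA}(\aleph_1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
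\newcommand{\seq}[2]{\langle\,#1 : #2\,\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Productively $\gamma$ spaces]{Productively $\gamma$ spaces and their function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when there is an uncountable set $X\sub\R$ such that $\Cp(X)$ is productively \FU{},
and how large such a set can be. Our main results are these:
\begin{enumerate}
\item Extending a theorem of Miller, Tsaban and Zdomskyy, we show that $\Cp(X)$ is productively \FU{}
for each $\aleph_1$-generalized tower set $X$, whatever its cardinality.
Consistently, the continuum is arbitrarily large and there are such sets of cardinality continuum.
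\item If $\fb>\aleph_1$, then for a Tychonoff space $X$, the space $\Cp(X)$ is productively \FU{} if and only if
the G$_\delta$ topology of $X$ is Lindel\"of. Hence, uncountable examples in $\R$ exist exactly when $\fb=\aleph_1$.
\item Under $\MA$, all sets of reals of cardinality $\aleph_1$ are productively $\gamma$,
although none of them has a productively \FU{} function space.
\end{enumerate}
These results settle a problem of Jordan, three problems of Miller--Tsaban--Zdomskyy,
and a problem of Szewczak--W{\l}udecka.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cp(X)$ denote the set of continuous functions from a space $X$ to $\R$, topologized as a subspace of $\R^X$.
A space is \emph{\FU{}} if the closure of each subset consists of the limits of the convergent sequences in that subset.
Gerlits and Nagy~\cite{GN} identified the covering property of $X$, called $\gamma$, that makes $\Cp(X)$ \FU{}.
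Both properties may be lost in products. This paper is about the spaces for which this does not happen.

All spaces are Tychonoff, and \emph{countable} includes finite.
A family of subsets of $X$ is an \emph{$\omega$-cover} if every finite subset of $X$ lies in one of its members.
A sequence of subsets of $X$ is \emph{point-cofinite} if each point of $X$ belongs to all but finitely many of its terms.
As in~\cite{GN}, we allow $X$ itself as a member of a cover, and we allow repetitions in sequences.
The space $X$ is a \emph{\gs{}} if from each open $\omega$-cover one can choose a point-cofinite sequence.

\begin{thm}[Gerlits--Nagy~\cite{GN}]\label{thm:GN}
For a space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a \gs{}.
\item For all open $\omega$-covers $\cU_0,\cU_1,\dots$ of $X$, there is a point-cofinite sequence $\seq{U_k}{k\in\N}$
with $U_k\in\cU_k$ for all $k$.
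\item $\Cp(X)$ is \FU{}.
\end{enumerate}
\end{thm}

A space $Z$ is \emph{strongly \FU{}} if, whenever $A_0\supseteq A_1\supseteq\cdots$ are subsets of $Z$ and
$z\in\bigcap_k\overline{A_k}$, there are points $z_k\in A_k$ converging to $z$.

\begin{defn}
A space is \emph{productively $\gamma$} if its product with each \gs{} is a \gs{}.
A space is \emph{productively \FU{}} if its product with each strongly \FU{} space is \FU{}.
\end{defn}

The second notion is due to Jordan and Mynard~\cite{JM}, and Jordan~\cite{Jor07,Jor08} studied it for function spaces.
Using the Continuum Hypothesis, he constructed an uncountable set $X\sub\R$ with $\Cp(X)$ productively \FU{}.
Miller, Tsaban and Zdomskyy~\cite{MTZ} obtained such a set, of cardinality $\aleph_1$, from $\fb=\aleph_1$.
They asked whether this hypothesis is needed, whether larger sets are possible,
and whether the property differs from being productively $\gamma$. We answer all three questions.

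Here $\fb$ is the least cardinality of a subset of $\N^\N$ that is unbounded with respect to eventual dominance,
$\fp$ is the pseudointersection number, and $\fc=2^{\aleph_0}$.
Martin's Axiom for $\aleph_1$ dense sets, denoted $\MA$, implies that $\aleph_1<\fp\le\fb$; see~\cite{Blass}.
We write $A\as B$ if $A\sm B$ is finite.

Section~\ref{sec:main} gives a sufficient condition for $\Cp(X)$ to be productively \FU{}
that does not involve the cardinality of $X$.
Section~\ref{sec:large} shows that, consistently, large sets of reals satisfy it.
Section~\ref{sec:nec} characterizes the productively \FU{} spaces $\Cp(X)$ when $\fb>\aleph_1$.
Section~\ref{sec:MA} separates the two productive properties.
The last section contains applications to countable groups and to longer towers.

\section{Productively \FU{} function spaces}\label{sec:main}

The two productive properties are related as follows (\cite[Corollary~24]{Jor07}; see also~\cite[Proposition~2.3]{MTZ}).

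\begin{prop}[Jordan]\label{prop:jordan}
Every space $X$ with $\Cp(X)$ productively \FU{} is productively $\gamma$.
\end{prop}

We regard $P(\N)$, with the Cantor space topology, as a set of reals.
Let $\Fin$ and $\roth$ be its subspaces of finite and of infinite sets.
An \emph{unbounded tower} is a $\as$-decreasing transfinite sequence in $\roth$ whose increasing enumerations form
an unbounded subset of $\N^\N$. There is one of length $\omega_1$ exactly when $\fb=\aleph_1$~\cite[Lemma~3.3]{OT}.
The result we improve is~\cite[Theorem~2.8]{MTZ}.

\begin{thm}[Miller--Tsaban--Zdomskyy]\label{thm:MTZ}
If $T$ is an unbounded tower of length $\omega_1$, then $\Cp(T\cup\Fin)$ is productively \FU{}.
\end{thm}

\begin{defn}[Szewczak--W{\l}udecka~\cite{SW}]
Let $\kappa$ be an uncountable cardinal. A set $T\sub\roth$ with $|T|\ge\kappa$ is a \emph{$\kappa$-generalized tower} if,
for each strictly increasing $a\in\N^\N$, there is $b\in\roth$ such that the set
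$$x\cap\bigcup_{k\in b}[a(k),a(k+1))$$
is finite for all but fewer than $\kappa$ elements $x\in T$.
In this case, $T\cup\Fin$ is a \emph{$\kappa$-generalized tower set}.
\end{defn}

Unbounded towers of length $\kappa$ are $\kappa$-generalized towers~\cite[Section~2]{SW}.
It follows from~\cite[Theorem~4.1]{SW} that the product of an $\aleph_1$-generalized tower set
and a \gs{} of reals is a \gs{}.
We will obtain the stronger conclusion of Theorem~\ref{thm:MTZ} for these sets, from the following topological property.

\begin{defn}
A space $X$ is \emph{sequentially concentrated} on a set $Q\sub X$ if each sequence in $\Cp(X)$ that converges to $0$
at all points of $Q$ has a subsequence that converges to $0$ at all but countably many points of $X$.
\end{defn}

The intervals in the next proof are chosen by the method of Galvin and Miller~\cite[Lemma~1.2]{GM}.

\begin{lem}\label{lem:tower}
An uncountable set $T\sub\roth$ is an $\aleph_1$-generalized tower if and only if the space $X=T\cup\Fin$
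is sequentially concentrated on $\Fin$.
\end{lem}
\begin{proof}
($\Rightarrow$) Let $\seq{f_n}{n\in\N}$ be a sequence in $\Cp(X)$ converging to $0$ on $\Fin$.
Put $a(0)=0$. Given $a(k)$, choose $n_k$, greater than the earlier chosen indices, such that
$|f_{n_k}(s)|<2^{-k}$ for all $s\sub[0,a(k))$.
By the continuity of $f_{n_k}$ at these finitely many points, there is $a(k+1)>a(k)$ such that
$|f_{n_k}(x)|<2^{-k}$ for all $x\in X$ with $x\cap[a(k),a(k+1))=\emptyset$.
Take $b$ as in the definition of a generalized tower.
Apart from countably many exceptions, each $x\in X$ meets $[a(k),a(k+1))$ for only finitely many $k\in b$.
The subsequence $\seq{f_{n_k}}{k\in b}$ converges to $0$ at each such $x$.

($\Leftarrow$) Given $a$, let $f_k$ be the characteristic function of the clopen set of all $x\in X$ meeting $[a(k),a(k+1))$.
These functions converge to $0$ on $\Fin$.
Let $b$ be the index set of a subsequence that converges to $0$ outside a countable set.
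\end{proof}

\begin{lem}\label{lem:crit}
Let $X$ be a space with the following property.
Whenever each countable set $C\sub X$ is assigned a sequence $\seq{f^C_n}{n\in\N}$ in $\Cp(X)$ that converges to $0$ on $C$,
there are countable sets $C_k\sub X$ and infinite sets $I_k\sub\N$, for $k\in\N$, such that
\begin{equation}\label{eq:crit}
\lim_{k\to\infty}\ \sup_{n\in I_k}|f^{C_k}_n(x)|=0\quad\text{for all }x\in X.
\end{equation}
Then $\Cp(X)$ is productively \FU{}.
\end{lem}
\begin{proof}
Let $Z$ be strongly \FU{} and $A\sub\Cp(X)\x Z$.
Since $\Cp(X)$ is homogeneous, it is enough to consider points of the form $(\zero,z)\in\overline{A}$,
where $\zero$ is the zero function.

Write a countable set $C\sub X$ as an increasing union of finite sets $F_n$. The sets
$$A_n=\set{w\in Z}{\text{there is }f\text{ with }(f,w)\in A\text{ and }|f|<2^{-n}\text{ on }F_n}$$
decrease with $n$, and $z$ is in the closure of each.
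Hence there are pairs $(f^C_n,z^C_n)\in A$ such that $z^C_n\to z$, and $f^C_n\to 0$ on $C$.

Take sets $C_k$ and $I_k$ satisfying~\eqref{eq:crit} for this assignment. The sets
$$B_k=\set{z^{C_l}_n}{l\ge k,\ n\in I_l}$$
decrease with $k$. As $I_k$ is infinite, $z\in\overline{B_k}$.
Thus, there are $l_k\ge k$ and $n_k\in I_{l_k}$ with $z^{C_{l_k}}_{n_k}\to z$.
By~\eqref{eq:crit}, the functions $f^{C_{l_k}}_{n_k}$ converge pointwise to $\zero$.
The corresponding pairs form a sequence in $A$ converging to $(\zero,z)$.
\end{proof}

We come to the main theorem. As in the proof of Theorem~\ref{thm:MTZ}, we build an increasing chain of countable sets.
In that proof, one element of the tower controls all points outside the chain.
No such element is available here, so we apply the hypothesis once more, to a sequence of maxima.

\begin{thm}\label{thm:main}
If a space $X$ is sequentially concentrated on a countable set, then $\Cp(X)$ is productively \FU{},
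and hence $X$ is productively $\gamma$.
\end{thm}
\begin{proof}
Let $X$ be sequentially concentrated on a countable set $Q$, and fix an assignment as in Lemma~\ref{lem:crit}.
Put $C_0=Q$. Given a countable set $C_k\supseteq Q$, choose a subsequence $\seq{h^k_n}{n\in\N}$ of
$\seq{f^{C_k}_n}{n\in\N}$ and a countable set $C_{k+1}\supseteq C_k$ such that this subsequence converges to $0$ outside $C_{k+1}$.
It also converges to $0$ on $C_k$. Thus, with $R_k=C_{k+1}\sm C_k$, we have
\begin{equation}\label{eq:R}
\lim_{n\to\infty}h^k_n(x)=0\quad\text{for all }x\in X\sm R_k.
\end{equation}
The sets $R_k$ are pairwise disjoint, and disjoint from $Q$.

Write $Q$ as an increasing union of finite sets $Q_j$.
Choose $n_0<n_1<\cdots$ such that $|h^k_{n_j}|<2^{-j}$ on $Q_j$ for all $k\le j$.
The continuous functions
$$g_j=\max_{k\le j}|h^k_{n_j}|$$
converge to $0$ on $Q$. Hence there are an infinite set $J\sub\N$ and a countable set $D\sub X$
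such that $\seq{g_j}{j\in J}$ converges to $0$ on $X\sm D$.

Write $D$ as an increasing union of finite sets $D_k$.
By~\eqref{eq:R}, there is for each $k$ a number $m_k\ge k$ such that $|h^k_{n_j}|<2^{-k}$ on $D_k\sm R_k$ for all $j\ge m_k$.
Define
$$s_k(x)=\sup\set{|h^k_{n_j}(x)|}{j\in J,\ j\ge m_k}.$$
This supremum is taken over a subsequence of $\seq{f^{C_k}_n}{n\in\N}$.
By Lemma~\ref{lem:crit}, it suffices to show that $s_k(x)\to0$ for each $x\in X$.

If $x\in D$, then for all but finitely many $k$ we have $x\in D_k\sm R_k$, and thus $s_k(x)\le 2^{-k}$.
If $x\notin D$, then
$$s_k(x)\le\sup\set{g_j(x)}{j\in J,\ j\ge k},$$
and the right-hand side tends to $0$.
The last assertion of the theorem follows from Proposition~\ref{prop:jordan}.
\end{proof}

Together with Lemma~\ref{lem:tower}, this gives the promised extension of Theorem~\ref{thm:MTZ}.

\begin{cor}\label{cor:tower}
For every $\aleph_1$-generalized tower $T$, of any cardinality, the space $\Cp(T\cup\Fin)$ is productively \FU{}.\qed
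\end{cor}

\section{The examples need not have cardinality $\aleph_1$}\label{sec:large}

\begin{prob}[{\cite[Problem~2.12]{MTZ}}]\label{prb:large}
Is it consistent that $\Cp(X)$ is productively \FU{} for some $X\sub\R$ with $|X|>\aleph_1$?
\end{prob}

The Cohen and Miller models satisfy $\fb=\aleph_1<\fc$, but they contain no \gs{}s of reals of cardinality
greater than $\aleph_1$ (\cite[Section~6]{MTZ} and~\cite{HSZ}, respectively).
We solve the problem with a bipartite variant of Hechler's poset for adding an almost disjoint family~\cite{Hechler}.
It adds a generalized tower and the witnesses for that tower simultaneously.

\begin{thm}\label{thm:large}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$.
Some ccc poset forces that $\fc=\kappa$ and there is an $\aleph_1$-generalized tower of cardinality $\kappa$.
\end{thm}
\begin{proof}
Let $\cS$ be the family of countably infinite subsets of $\kappa$, and let $\Lambda$ be the disjoint union of $\kappa$ and $\cS$.
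Two elements of $\Lambda$ are \emph{adjacent} if one is an ordinal $\xi\in\kappa$, the other is a set $S\in\cS$, and $\xi\notin S$.

A condition $p\in\poset$ consists of a number $n_p\in\N$, a finite set $D_p\sub\Lambda$,
and sets $p(i)\sub[0,n_p)$ for $i\in D_p$. We let $q\le p$ if:
\begin{enumerate}
\item $n_q\ge n_p$ and $D_q\supseteq D_p$;
\item $q(i)\cap[0,n_p)=p(i)$ for all $i\in D_p$;
\item $q(i)\cap q(j)\sub[0,n_p)$ for all adjacent $i,j\in D_p$.
\end{enumerate}
This is a partial order of cardinality $\kappa$.
If $n_p=n_q$ and the conditions $p,q$ agree on $D_p\cap D_q$, then their union extends both.
By the $\Delta$-system lemma, $\poset$ is ccc. Thus, it preserves cardinals and forces $\fc\le\kappa$.

For a generic filter $G$ and $i\in\Lambda$, let $x_i=\bigcup\set{p(i)}{p\in G,\ i\in D_p}$.
A condition $p$ can be extended by adding any index to $D_p$, by increasing $n_p$,
or by increasing $n_p$ and putting the new numbers into just one of the sets $p(i)$.
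By genericity, the sets $x_i$ are infinite and distinct.
By (3), the set $x_i\cap x_j$ is finite whenever $i$ and $j$ are adjacent.
Let $T=\set{x_\xi}{\xi<\kappa}$. Then $|T|=\kappa=\fc$.

Let $\dot a$ be a name for a strictly increasing element of $\N^\N$.
For each $m$, fix a maximal antichain $\cA_m$ of conditions that decide both $\dot a(m)$ and $\dot a(m+1)$.
The set
$$L=\bigcup\set{D_r}{r\in\cA_m,\ m\in\N}$$
is countable. Since $L\cap\kappa$ has uncountably many supersets in $\cS$, there is $S\in\cS\sm L$ with $L\cap\kappa\sub S$.

\begin{claim}
It is forced that $[\dot a(m),\dot a(m+1))\sub\dot x_S$ for infinitely many $m$.
\end{claim}
\begin{proof}
Let $p$ be a condition with $S\in D_p$, and let $m\ge n_p$. It suffices to find an extension of $p$ forcing the inclusion for this $m$.
Pick $r\in\cA_m$ and $q\le p,r$. Let $u$ and $v$ be the values that $r$ gives to $\dot a(m)$ and $\dot a(m+1)$.
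Then $u\ge m\ge n_p$. Extending $q$, we may assume that $n_q\ge v$.
Define $q'$ by $n_{q'}=n_q$, $D_{q'}=D_q$, and
$$q'(i)=\begin{cases}
q(i) & \text{if } i\in L,\\
p(S)\cup[u,v) & \text{if } i=S,\\
q(i)\cap[0,n_p) & \text{otherwise.}
\end{cases}$$
Since $D_r\sub L$ and $q\le r$, we have $q'\le r$.

We check that $q'\le p$. Requirements (1) and (2) are clear. Let $i,j\in D_p$ be adjacent.
If neither is $S$, then $q'(i)\cap q'(j)\sub q(i)\cap q(j)\sub[0,n_p)$.
If $j=S$, then $i\in\kappa\sm S$, so $i\notin L$ and $q'(i)\sub[0,n_p)$.
Thus $q'\le p$, and $q'$ forces that $[\dot a(m),\dot a(m+1))=[u,v)\sub\dot x_S$.
\end{proof}

In the extension, the set $b=\set{m}{[a(m),a(m+1))\sub x_S}$ is infinite.
For each $\xi\in\kappa\sm S$, the set $x_\xi\cap\bigcup_{m\in b}[a(m),a(m+1))$ is contained in the finite set $x_\xi\cap x_S$.
As $S$ is countable, $T$ is an $\aleph_1$-generalized tower.
\end{proof}

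Uncountable subsets of $\aleph_1$-generalized towers are again $\aleph_1$-generalized towers.
By Corollary~\ref{cor:tower}, the answer to Problem~\ref{prb:large} is positive in the following strong form.

\begin{cor}\label{cor:large}
It is consistent, with $\fc$ arbitrarily large, that for each infinite cardinal $\lambda\le\fc$ there is a set $X\sub\R$
of cardinality $\lambda$ such that $\Cp(X)$ is productively \FU{}.\qed
\end{cor}

\section{The hypothesis $\fb=\aleph_1$ is necessary}\label{sec:nec}

Jordan proved that $\Cp(X)$ is not productively \FU{} when $X\sub\R$ and $\aleph_1\le|X|<\fb$ \cite[Theorem~34]{Jor07}.
He also proved that each uncountable set of reals has a co-countable subset whose function space is not productively \FU{}
\cite[Theorem~1]{Jor08}. In particular, the property does not pass to subsets,
and the first result says nothing directly about sets of cardinality $\fb$ or more.

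\begin{prob}[{Jordan~\cite[Problem~3]{Jor07}}]\label{prb:jordan}
Can Martin's Axiom and $\fc>\aleph_1$ hold while $\Cp(X)$ is productively \FU{} for some uncountable $X\sub\R$?
\end{prob}

\begin{prob}[{\cite[Problem~2.11]{MTZ}}]\label{prb:b}
If $\Cp(X)$ is productively \FU{} for some uncountable $X\sub\R$, must $\fb$ be $\aleph_1$?
\end{prob}

The next lemma is in the spirit of Jordan's results.
Its new feature is that an arbitrary small subset of $X$ yields an obstruction for the whole space.

\begin{lem}\label{lem:obstruction}
Let $\cG$ be a cover of a space $X$ by zero sets, and let $Y\sub X$ be a set that no countable subfamily of $\cG$ covers.
Assume that $|\varphi[Y]|<\fb$ for each continuous map $\varphi\colon X\to\R^\N$.
Then $\Cp(X)$ is not productively \FU{}.
\end{lem}
\begin{proof}
Let $D$ be the set $\Cp(X)\x\N$. Call a sequence $\seq{(f_n,m_n)}{n\in\N}$ in $D$ \emph{special} if $m_n\to\infty$
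and, for some countable family $\cG_0\sub\cG$, the functions $f_n$ converge to $1$ at each point of $Y\sm\bigcup\cG_0$.
Subsequences of special sequences are special, and a special sequence takes each value only finitely often.

Topologize $Z=D\cup\{\infty\}$ as follows. The points of $D$ are isolated.
A set containing $\infty$ is open if it contains all but finitely many terms of each special sequence.
Then $Z$ is a T$_1$ space with at most one nonisolated point, and is thus Tychonoff.
Special sequences converge to $\infty$, and for $A\sub D$ we have
\begin{equation}\label{eq:closure}
\infty\in\overline{A}\quad\text{if and only if}\quad A\text{ contains a special sequence.}
\end{equation}

\begin{claim}
The space $Z$ is strongly \FU{}.
\end{claim}
\begin{proof}
It is enough to consider sets $A_0\supseteq A_1\supseteq\cdots$ contained in $D$, with $\infty$ in all of their closures.
For each $k$, take a special sequence $\seq{(f^k_n,m^k_n)}{n\in\N}$ in $A_k$.
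Dropping initial terms, we may assume that $m^k_n\ge k$ for all $n$.
A single countable family $\cG_0\sub\cG$ witnesses that all these sequences are special.
For $y\in Y\sm\bigcup\cG_0$, define $h_y\in\N^\N$ by
$$h_y(k)=\min\set{n}{|f^k_l(y)-1|<2^{-k}\text{ for all }l\ge n}.$$
The function $h_y$ depends only on the image of $y$ under the continuous map
$x\mapsto\seq{f^k_n(x)}{k,n\in\N}$ from $X$ to $\R^{\N\x\N}$.
Hence there are fewer than $\fb$ such functions, and some $h\in\N^\N$ eventually dominates each of them.
The points $(f^k_{h(k)},m^k_{h(k)})\in A_k$ form a special sequence.
\end{proof}

Consider the set
$$\Delta=\set{(f,(f,m))}{(f,m)\in D}\sub\Cp(X)\x Z.$$
Let $F\sub X$ be finite. Some finite union of members of $\cG$ contains $F$.
This union is the zero set of a continuous function $g\ge0$.
The functions $f_n=\min\{1,ng\}$ vanish on $F$, and the sequence $\seq{(f_n,n)}{n\in\N}$ is special, so it enters every neighborhood of $\infty$.
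This shows that $(\zero,\infty)\in\overline{\Delta}$.

Suppose that a sequence $\seq{(f_n,(f_n,m_n))}{n\in\N}$ in $\Delta$ converges to $(\zero,\infty)$.
By~\eqref{eq:closure}, the sequence $\seq{(f_n,m_n)}{n\in\N}$ has a special subsequence.
No countable subfamily of $\cG$ covers $Y$, so along this subsequence the functions $f_n$ converge to $1$ at some point.
This contradicts $f_n\to\zero$. Hence $\Cp(X)\x Z$ is not \FU{}.
\end{proof}

Let $X_\delta$ be the set $X$ with the topology generated by the G$_\delta$ subsets of $X$.
In the following theorem, the implication $(2)\Rightarrow(1)$ holds in ZFC, and we claim no novelty for it (compare~\cite{Jor07}).
We derive it from Galvin's result, included in~\cite{GN}, that a Lindel\"of space whose G$_\delta$ sets are all open is a \gs{}.

\begin{thm}[$\fb>\aleph_1$]\label{thm:char}
For every space $X$, the following are equivalent:
\begin{enumerate}
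\item $\Cp(X)$ is productively \FU{}.
\item $X_\delta$ is Lindel\"of.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: Assume that $X_\delta$ is not Lindel\"of. We find $\cG$ and $Y$ as in Lemma~\ref{lem:obstruction}.

\emph{Case 1: Some continuous map $\psi\colon X\to\R^\N$ has uncountable range.}
Let $\cG$ be the family of fibers of $\psi$, and let $Y$ be a set of cardinality $\aleph_1$ on which $\psi$ is injective.
All images of $Y$ have cardinality at most $\aleph_1<\fb$.

\emph{Case 2: All continuous maps from $X$ to $\R^\N$ have countable range.}
Each G$_\delta$ subset of a Tychonoff space is a union of zero sets.
Thus, $X$ has a cover $\cG$ by zero sets with no countable subcover. Let $Y=X$.

$(2)\Rightarrow(1)$: Fix an assignment as in Lemma~\ref{lem:crit}. For a finite set $F\sub X$, the set
$$G_F=\bigcup_{y\in F}\ \bigcap_{n\in\N}\set{x\in X}{f^F_n(x)=f^F_n(y)}$$
is open in $X_\delta$ and contains $F$.
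By Galvin's result, there are finite sets $F_k$ such that the sequence $\seq{G_{F_k}}{k\in\N}$ is point-cofinite.
Let $I_k$ be the cofinite set of all $n$ with $|f^{F_k}_n|<2^{-k}$ on $F_k$.
For $n\in I_k$, the same bound holds on $G_{F_k}$. This gives~\eqref{eq:crit}, with $C_k=F_k$.
\end{proof}

\begin{cor}\label{cor:iff}
The following are equivalent:
\begin{enumerate}
\item $\fb=\aleph_1$.
\item $\Cp(X)$ is productively \FU{} for some uncountable set $X\sub\R$.
\item $\Cp(X)$ is productively \FU{} for some space $X$ with $X_\delta$ not Lindel\"of.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:MTZ} gives $(1)\Rightarrow(2)$.
For $X\sub\R$, the space $X_\delta$ is discrete, so $(2)\Rightarrow(3)$.
Theorem~\ref{thm:char} gives $(3)\Rightarrow(1)$.
\end{proof}

Thus, the answer to Problem~\ref{prb:b} is positive.
Since Martin's Axiom implies that $\fb=\fc$, the answer to Problem~\ref{prb:jordan} is negative.

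\section{The converse of Jordan's implication may fail}\label{sec:MA}

\begin{prob}[{\cite[Problem~2.13]{MTZ}}]\label{prb:sep}
Is it consistent that the converse of Proposition~\ref{prop:jordan} fails for some set of reals?
\end{prob}

Sets of reals of cardinality less than $\fp$ are \gs{}s.
When $\fp>\aleph_1$, it was not known whether they can all be productively $\gamma$; see~\cite[Section~6]{SW}.
We prove the following.

\begin{thm}[$\MA$]\label{thm:MA}
Every second countable space of cardinality at most $\aleph_1$ is productively $\gamma$.
\end{thm}

The other factor may be any \gs{}, of any cardinality and not necessarily metrizable.
We will use $\aleph_1$ dense sets to produce a cover, and then certify that it is an $\omega$-cover of the whole of that factor.
The certificate is a Luzin-type property. The way it is forced resembles Kunen's method of making a gap indestructible
(see~\cite{BNC} for an account).

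\begin{lem}[$\MA$]\label{lem:pairs}
Let $\cF\sub P(\N)$ be a nonempty family, closed under finite intersections, with $|\cF|\le\aleph_1$.
Let $E_i\in\roth$ for $i\in I$, where $|I|=\aleph_1$.
Assume that for each $F\in\cF$, we have $E_i\as F$ for all but countably many $i$.
Then there is a set $P\sub\N\x\N$ such that:
\begin{enumerate}
\item For each $F\in\cF$, all but finitely many pairs in $P$ have a coordinate in $F$.
\item For each uncountable $J\sub I$, some pair in $P$ has both coordinates in $\bigcup_{i\in J}E_i$.
\end{enumerate}
\end{lem}
\begin{proof}
A condition is a triple $p=(P_p,F_p,c_p)$, where $P_p\sub\N\x\N$ is finite, $F_p\in\cF$,
and $c_p$ is a finite partial function from $I$ to $\N$ with the following property:
\begin{itemize}
\item[$(*)$] If $i\ne j$ and $c_p(i)=c_p(j)$, then some pair in $P_p$ has both coordinates in $E_i\cup E_j$.
\end{itemize}
We let $q\le p$ if $P_q\supseteq P_p$, $F_q\sub F_p$, $c_q\supseteq c_p$, and each pair in $P_q\sm P_p$ has a coordinate in $F_p$.
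This relation is transitive.

\begin{claim}
This poset is ccc.
\end{claim}
\begin{proof}
Let $p_\xi=(P_\xi,F_\xi,c_\xi)$, for $\xi<\omega_1$, be conditions. Passing to an uncountable subfamily, we may assume that
all sets $P_\xi$ are equal to one set $P_*$, that the sets $\dom c_\xi$ form a $\Delta$-system with root $R$,
that the functions $c_\xi$ agree on $R$, and that the sets $\dom c_\xi\sm R$ have the same cardinality $r$.
Enumerate $\dom c_\xi\sm R=\set{i(\xi,l)}{l<r}$.

Write $\xi\rightsquigarrow\eta$ if $E_{i(\xi,l)}\cap F_\eta\ne\emptyset$ for all $l<r$.
The sets $\dom c_\xi\sm R$ are pairwise disjoint. By the hypothesis of the lemma, for each $\eta$
we have $\xi\rightsquigarrow\eta$ for all but countably many $\xi$.

For a finite set $t\sub\N$, let $B_t=\set{\eta<\omega_1}{t\sub F_\eta}$.
Choose $\eta_0<\omega_1$ outside the union of those sets $B_t$ that are countable.
Choose $\xi$ with $\xi\rightsquigarrow\eta_0$, and numbers $a_l\in E_{i(\xi,l)}\cap F_{\eta_0}$ for $l<r$.
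For $t=\set{a_l}{l<r}$, the set $B_t$ contains $\eta_0$, and is therefore uncountable.
Choose $\eta\in B_t\sm\{\xi\}$ with $\eta\rightsquigarrow\xi$, and numbers $b_l\in E_{i(\eta,l)}\cap F_\xi$ for $l<r$. Let
$$q=\bigl(P_*\cup\set{(a_l,b_{l'})}{l,l'<r},\ F_\xi\cap F_\eta,\ c_\xi\cup c_\eta\bigr).$$
The only new instances of $(*)$ concern indices $i(\xi,l)$ and $i(\eta,l')$, and these are witnessed by $(a_l,b_{l'})$.
Thus, $q$ is a condition. Since $a_l\in F_\eta$ and $b_{l'}\in F_\xi$ for all $l,l'<r$, it extends both $p_\xi$ and $p_\eta$.
\end{proof}

For $F\in\cF$, the conditions $p$ with $F_p\sub F$ are dense.
For $i\in I$, the conditions $p$ with $i\in\dom c_p$ are dense, since $i$ can be given an unused value.
Take a filter $G$ meeting these $\aleph_1$ dense sets, and let $P=\bigcup_{p\in G}P_p$ and $c=\bigcup_{p\in G}c_p$.

If $p\in G$ and $F_p\sub F$, then each pair in $P\sm P_p$ lies in $P_q$ for some $q\le p$, and so has a coordinate in $F$.
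This proves (1).
If $J\sub I$ is uncountable, there are distinct $i,j\in J$ with $c(i)=c(j)$.
Applying $(*)$ to a condition $p\in G$ with $i,j\in\dom c_p$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
Let $X$ be second countable with $|X|\le\aleph_1$, let $Y$ be a \gs{}, and let $\cW$ be an open $\omega$-cover of $X\x Y$.
Fix a countable base of $X$, and let $\seq{U_n}{n\in\N}$ list the finite unions of basic sets, each infinitely often.
Let $\cV_n$ be the family of open sets $V\sub Y$ such that $U_n\x V$ is contained in a member of $\cW$.
Let $\cF$ be the family of all sets
$$\set{n\ge m}{A\sub U_n},$$
where $A\sub X$ is finite and $m\in\N$.
It is closed under finite intersections, and we can enumerate it, possibly with repetitions, as $\set{F_\alpha}{\alpha<\omega_1}$.
For a finite set $B\sub Y$, let
$$M_B=\set{n}{B\sub V\text{ for some }V\in\cV_n}.$$
If $A$ and $B$ are finite, then each open set containing $A\x B$ contains an open rectangle $U_n\x V$ containing $A\x B$.
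Hence each $F\in\cF$ meets each set $M_B$. In other words, $\bigcup_{n\in F}\cV_n$ is an $\omega$-cover of $Y$ for each $F\in\cF$.

Fix $\alpha<\omega_1$. Choose sets $H_k\in\cF$ with $\min H_k\ge k$ such that, for each $\beta\le\alpha$,
we have $H_k\sub F_\beta$ for all but finitely many $k$.
By Theorem~\ref{thm:GN}, there are numbers $n_k\in H_k$ and members of the families $\cV_{n_k}$ that form a point-cofinite sequence in $Y$.
The set $E_\alpha=\set{n_k}{k\in\N}$ is infinite, and
$$E_\alpha\as F_\beta\text{ for all }\beta\le\alpha,\qquad E_\alpha\as M_B\text{ for all finite }B\sub Y.$$

Apply Lemma~\ref{lem:pairs} to $\cF$ and the sets $E_{(\alpha,m)}=E_\alpha\sm[0,m)$, for $(\alpha,m)\in\omega_1\x\N$, to obtain a set $P$.
Let $B\sub Y$ be finite and $k\in\N$.
For each $\alpha$, there is $m$ with $E_{(\alpha,m)}\sub M_B\sm[0,k)$.
By Lemma~\ref{lem:pairs}(2), some pair in $P$ has both coordinates in $M_B\sm[0,k)$.
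It follows that, for each $k$, the family
$$\set{V\cap V'}{V\in\cV_a\text{ and }V'\in\cV_b\text{ for some }(a,b)\in P\text{ with }a,b\ge k}$$
is an $\omega$-cover of $Y$.
By Theorem~\ref{thm:GN} again, there are pairs $(a_k,b_k)\in P$ with $a_k,b_k\ge k$, and sets $V_k\in\cV_{a_k}$ and $V'_k\in\cV_{b_k}$,
such that $\seq{V_k\cap V'_k}{k\in\N}$ is point-cofinite in $Y$.

Let $E=\bigcup_k\{a_k,b_k\}$. Since $a_k,b_k\ge k$, Lemma~\ref{lem:pairs}(1) implies that $E\cap F$ is infinite for each $F\in\cF$.
As $\fp>\aleph_1$, there is an infinite set $N\sub E$ with $N\as F$ for all $F\in\cF$.
Then $\seq{U_n}{n\in N}$ is point-cofinite in $X$.
For $n\in N$, choose $k(n)$ with $n\in\{a_{k(n)},b_{k(n)}\}$, and a set $O_n\in\cV_n$ containing $V_{k(n)}\cap V'_{k(n)}$.
The map $n\mapsto k(n)$ is at most two-to-one, so $\seq{O_n}{n\in N}$ is point-cofinite in $Y$.
Choose $W_n\in\cW$ containing $U_n\x O_n$. The sequence $\seq{W_n}{n\in N}$ is point-cofinite in $X\x Y$.
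\end{proof}

Since $\MA$ implies that $\fb>\aleph_1$, Theorem~\ref{thm:MA} and Corollary~\ref{cor:iff} answer Problem~\ref{prb:sep} positively.

\begin{cor}[$\MA$]
For every set $X\sub\R$ of cardinality $\aleph_1$, the space $X$ is productively $\gamma$
and the space $\Cp(X)$ is not productively \FU{}.\qed
\end{cor}

We do not know whether this separation is also possible under the Continuum Hypothesis.

\begin{prob}
Does the Continuum Hypothesis imply that there is a productively $\gamma$ set $X\sub\R$ with $\Cp(X)$ not productively \FU{}?
\end{prob}

\section{Applications}

Corollary~\ref{cor:large} has a counterpart for countable groups.

\begin{cor}
It is consistent, with $\fc$ arbitrarily large, that there is a countable productively \FU{} abelian topological group of character $\fc$.
\end{cor}
\begin{proof}
Take $X\sub\R$ of cardinality $\fc$ as in Corollary~\ref{cor:large}.
The group $\Cp(X)$ is separable and has character $|X|$. Let $H$ be a countable dense subgroup.
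Subspaces of productively \FU{} spaces are productively \FU{}, and passing to a dense subspace of a regular space
does not change the character at its points. Thus, $H$ is as required.
\end{proof}

Szewczak and W{\l}udecka proved that if every set of reals of cardinality less than $\fp$ has $\gamma$ product with each \gs{} of reals,
then so does every $\fp$-generalized tower set~\cite[Theorem~4.1(2)]{SW}.
They asked whether this hypothesis is consistent with $\fp>\aleph_1$ and the existence of a $\fp$-generalized tower~\cite[Problem~6.7]{SW}.
It is.

\begin{cor}
Assume Martin's Axiom and $\fc=\aleph_2$. Then $\fp=\aleph_2$, and:
\begin{enumerate}
\item All sets of reals of cardinality less than $\fp$ are productively $\gamma$.
\item There is a $\fp$-generalized tower.
\item There is a set $X\sub\R$ of cardinality $\fc$ whose product with each \gs{} of reals is a \gs{},
although $\Cp(X)$ is not productively \FU{}.
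\end{enumerate}
\end{cor}
\begin{proof}
We have $\fp=\fb=\aleph_2$. Item (1) follows from Theorem~\ref{thm:MA}.
Since $\fp=\fb$, there is an unbounded tower $T$ of length $\fp$~\cite[Lemma~3.3]{OT}, which gives (2).
For (3), let $X=T\cup\Fin$, and apply the quoted theorem of Szewczak and W{\l}udecka and Corollary~\ref{cor:iff}.
\end{proof}

The chain condition in Lemma~\ref{lem:pairs} relies on each member of $\cF$ having only countably many exceptional indices.
For this reason, our proof leaves open the next case of a question from~\cite[Section~6]{SW}.

\begin{prob}
Assume Martin's Axiom and $\fc>\aleph_2$. Are all sets of reals of cardinality $\aleph_2$ productively $\gamma$?
\end{prob}

\end{document}
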